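\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}

\title[Two-time decay and exact tails for the DGBO equation]{Two-time decay, regularity and exact tails for rough solutions of the dispersion generalized Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

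\begin{document}

\begin{abstract}
We consider real solutions of
\[
\p_tu-\p_x|D|^au+u\,\p_xu=0,\qquad 1<a\le2.
\]
First, we prove that if $|x|^\alpha u$ is square integrable on a right half-line at one time and on a left half-line at a later time, then $u\in C_tH^{a\alpha}$. This holds for every $\alpha\ge0$ and every solution in $H^s$ with $s>(4-5a)/6$, in particular for all $L^2$ solutions. For $1<a<2$ this range contains the whole known range of well-posedness. Second, for localized data, we prove an exact asymptotic identity between the spatial tail of the solution and the Fourier tail of the data. The proofs are based on local conservation laws for the mass at each frequency, normal form corrections and interaction Morawetz estimates.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the initial value problem for the \emph{dispersion generalized Benjamin-Ono (DGBO) equation}
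\begin{equation}\label{dgbo}
\begin{cases}
\p_tu-\p_x|D|^au+u\,\p_xu=0,& x,t\in\R,\quad 1<a\le2,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $|D|^a$ has symbol $|\xi|^a$. The value $a=2$ gives the Korteweg-de Vries (KdV) equation, and the limiting value $a=1$ gives the Benjamin-Ono (BO) equation. The flow conserves the mass $\int u^2dx$. It is invariant under the reflection $(x,t)\mapsto(-x,-t)$ and under the scaling
\begin{equation}\label{scaling}
u(x,t)\mapsto\lambda^au(\lambda x,\lambda^{a+1}t).
\end{equation}

In time $t$, a linear wave of frequency $\xi$ moves to the left by $(a+1)t|\xi|^a$. One therefore expects the weight $|x|^\alpha$ to correspond to $a\alpha$ derivatives. Our aim is to prove this correspondence for rough solutions of the nonlinear equation.

For $a<2$ the problem \eqref{dgbo} cannot be solved in $H^s(\R)$ by iteration \cite{MST}. Herr, Ionescu, Kenig and Koch \cite{HIKK} proved global well-posedness in $L^2(\R)$, and Ai and Liu \cite{AL} proved local well-posedness in $H^s(\R)$ for $s>-3(a-1)/4$. For KdV the range is $s\ge-1$, by Killip and Vi\c{s}an \cite{KV}. In all these works the flow is the continuous extension of the flow on smooth data. Accordingly, for a compact interval $I$, a \emph{solution} $u\in C(I:H^s(\R))$ will mean a limit in this space of real solutions belonging to $C(I:H^\infty(\R))$.

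The study of \eqref{dgbo} in weighted spaces started with Kato \cite{Ka} for $a=2$; for $1<a<2$ see Fonseca, Linares and Ponce \cite{FLP}. That decay at two times forces regularity was shown by Isaza, Linares and Ponce \cite{ILP1} for generalized KdV equations, and by Linares and Ponce \cite{LP} for BO. The work closest to ours is that of Fonseca, Linares, M\'endez, Ponce, Ria\~no and Rodr\'iguez-Blanco \cite{S}; see also \cite{FRR}.

\begin{thmx}[{\cite[Theorem 1.1]{S}}]\label{thmA}
Let $1<a<2$, and let $u\in C([-T,T]:H^s(\R))$ be a solution such that $|x|^\alpha u(t)\in L^2(\R)$ at two different times. Then $u\in C([-T,T]:H^{a\alpha}(\R))$ in each of the following cases:
\begin{itemize}
\item[(i)] $s\ge1/6$ and $s/a<\alpha\le1/2$;
\item[(ii)] $s>3/2$ and $s/a<\alpha<a+5/2$.
\end{itemize}
\end{thmx}

The proof in \cite{S} uses weighted energy estimates, which require $u\in L^3$ in case (i) and $\p_xu\in L^\infty$ in case (ii). The cases $s<1/6$, and $s\le3/2$ with $\alpha>1/2$, are left open there. Our first result settles them for all solutions provided by \cite{HIKK,AL}. It also removes the upper bound on $\alpha$ and uses only one half-line at each time.

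\begin{thm}\label{main}
Let $1<a\le2$ and $s>(4-5a)/6$. Let $u\in C(I:H^s(\R))$ be a solution of \eqref{dgbo}, and let $t_1<t_2$ belong to $I$. Suppose that, for some $\alpha\ge0$, $\sigma\in\R$ and $R>0$,
\begin{equation}\label{hyp}
|x|^\alpha u(t_1)\in H^\sigma((R,\infty)),\qquad |x|^\alpha u(t_2)\in H^\sigma((-\infty,-R)).
\end{equation}
Then $u\in C(I:H^{\sigma+a\alpha}(\R))$. Moreover, if $M=\sup_I\|u(t)\|_{H^s}$, then
\begin{equation}\label{quant}
\sup_I\|u(t)\|_{H^{\sigma+a\alpha}}\le C\Big(M+\||x|^\alpha u(t_1)\|_{H^\sigma((R,\infty))}+\||x|^\alpha u(t_2)\|_{H^\sigma((-\infty,-R))}\Big),
\end{equation}
where $C$ depends only on $a,s,\sigma,\alpha,R,|I|,t_2-t_1$ and $M$.
\end{thm}

Taking $s=\sigma=0$, we see that \emph{the conclusion of Theorem~\ref{thmA} holds for every $L^2$ solution and every $\alpha>0$}. Our second result replaces the implication from decay to regularity by an identity.

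\begin{thm}\label{tail}
Let $1<a\le2$ and $0<\alpha<a+5/2$. Let $u\in C(\R:L^2(\R))$ be a solution of \eqref{dgbo} with $|x|^\alpha u_0\in L^2(\R)$. If $\alpha\ge a+3/2$, assume also that $\int u_0\,dx=0$.
\begin{itemize}
\item[(i)] For every $t>0$ we have, in $[0,\infty]$,
\begin{equation}\label{law}
\limsup_{R\to\infty}R^{2\alpha}\int_{x<-R}u^2(x,t)\,dx
=\big((a+1)t\big)^{2\alpha}\limsup_{N\to\infty}\frac{N^{2a\alpha}}{2\pi}\int_{|\xi|>N}|\widehat{u_0}(\xi)|^2d\xi .
\end{equation}
If this value is finite, then the identity also holds with $\liminf$ on both sides, and $\int_{x>R}u^2(x,t)\,dx=o(R^{-2\alpha})$.
\item[(ii)] If $u_0\in H^{a\alpha}(\R)$, then $|x|^\alpha u\in C(\R:L^2(\R))$. Otherwise $|x|^\alpha u(t)\notin L^2(\R)$ for every $t\ne0$.
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(a)] For example, the solution with $u_0=\mathbf 1_{[-1,1]}$ satisfies, for every $t>0$,
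\[
\int_{x<-R}u^2(x,t)\,dx\sim\frac2\pi\Big(\frac{(a+1)t}{R}\Big)^{1/a}\qquad\text{as }R\to\infty .
\]
\item[(b)] Theorem~\ref{tail} (ii) shows that the gain $a\alpha$ is optimal. The other three choices of sides in \eqref{hyp} make Theorem~\ref{main} false, see Remark~\ref{sides}.
\item[(c)] For $a<2$ and $\alpha\ge1/2$, the persistence statement in Theorem~\ref{tail} (ii) is due to \cite[Theorem 1.2]{S}. The case $\alpha<1/2$ is posed there as an open problem. The thresholds $a+3/2$ and $a+5/2$ were found in \cite{FLP}.
\item[(d)] We have $(4-5a)/6<-3(a-1)/4$. For KdV, Theorem~\ref{main} covers all $s>-1$, but not $s=-1$. We do not claim that the bound on $s$ is optimal for $a<2$.
\item[(e)] For smoother solutions, one-sided hypotheses at a single time are known to give local regularity, see \cite{Ka,ILP2} and, for DGBO, \cite{Me}. The conclusion of Theorem~\ref{main} is global in $x$.
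\end{itemize}
\end{rem}

We now describe the proofs. Suppose that $u$ has $r$ derivatives. We show that its mass at frequency $N$ obeys the local conservation law of the linear equation, on the spatial scale $N^a$, up to an error $O(N^{-2r-\delta})$. Here $\delta>0$ does not depend on $r$. Hence this mass is either far to the right at time $t_1$ or far to the left at time $t_2$. By \eqref{hyp} we gain $\delta/2$ derivatives, and we iterate.

To obtain the conservation law, we correct the mass density by a cubic term and bound the remainder by bilinear $L^2$ estimates. These estimates follow in turn from interaction Morawetz identities for the corrected densities. This scheme is due to Ifrim and Tataru \cite{IT1,IT4}, who developed it for cubic equations. It builds on the correction terms of \cite{CKSTT1} and the interaction identities of \cite{CKSTT2,PV}. Bilinear estimates for \eqref{dgbo} were obtained in \cite{AL} with the help of a gauge transform, which we do not need. In negative regularity the main difficulty is the action of two very high frequencies on a low one. We remove it by a change of unknown that is built recursively from the corrected densities at higher frequencies. We also use Tao's frequency envelopes \cite{T}, and moving weights as in \cite{Ka,KMR}.

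Section 2 fixes the notation, and Section 3 proves the conservation law. Theorems~\ref{main} and \ref{tail} are proved in Sections 4 and 5.

\section{Notation}

We write $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, $D=-i\p_x$, $f^y=f(\cdot+y)$, and
\[
\omega(\xi)=\xi|\xi|^a,\qquad \cT=\p_t-\p_x|D|^a=\p_t-i\omega(D).
\]
Once a time interval $J$ is fixed, $\|\cdot\|_{q,p}$ is the norm of $L^q(J:L^p(\R))$. Sobolev spaces on half-lines are spaces of restrictions.

Fix an even $\chi\in C_0^\infty([-2,2])$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $N>0$ let $f_{\le N}=P_{\le N}f=\chi(D/N)f$. A dyadic number is an element of $\{1,2,4,\dots\}$. We set $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for dyadic $N\ge2$, and $u_N=P_Nu$. If $p$ or $1-p$ belongs to $C_0^\infty(\R)$, and $\operatorname{dist}(E,\R\setminus E')\ge d$, then the decay of the kernel gives
\begin{equation}\label{kernel}
\|p(D/N)f\|_{L^2(E)}\le\|p\|_\infty\|f\|_{L^2(E')}+C_k(Nd)^{-k}\|f\|_2\qquad\text{for all }k.
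\end{equation}

Let $\W=\W(\R^k)$ be the Banach algebra of Fourier transforms of finite measures. Let $\W_c$ consist of its compactly supported elements, and $\W_{loc}$ of the functions which locally agree with elements of $\W$. The algebra $\W_{loc}$ contains $C^\infty$ and is stable under composition with linear maps. By dyadic decomposition it contains $|\xi|^b$ and $\operatorname{sgn}(\xi)|\xi|^b$ for $b>0$. We use two classical facts \cite{Ru}.
\begin{itemize}
\item[(W1)] If $h\in\W_{loc}$, $\xi^0\in\R^k$ and $\nu>0$, then $h-h(\xi^0)$ agrees near $\xi^0$ with an element of $\W$ of norm at most $\nu$.
\item[(W2)] If $m\in\W_c$, and $h\in\W_{loc}$ has no zero on $\supp m$, then $m/h\in\W_c$.
\end{itemize}

For $\xi\in\R^k$ put $\Sigma=\sum\xi_j$ and $\Omega=\sum\omega(\xi_j)$. Define
\[
T^N_m(f_1,\dots,f_k)(x)=(2\pi)^{-k}\int e^{ix\Sigma}m(\xi/N)\prod_j\widehat{f_j}(\xi_j)\,d\xi,\qquad T^N_m[f]=T^N_m(f,\dots,f).
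\]
If $m\in\W$, this equals $\int\prod f_j^{y_j}\,d\varsigma(y)$ for a measure $\varsigma$ of total variation $\|m\|_\W$. As in \cite{T}, $\cL(f_1,\dots,f_k)$ denotes any such average in which $\varsigma$ is independent of time and has total variation $O(1)$. H\"older's inequality applies to it in all mixed norms.

Finally, we introduce the symmetric and even symbol
\begin{equation}\label{V}
V(\xi_1,\xi_2)=\frac{\omega(\xi_1)+\omega(\xi_2)}{\xi_1+\xi_2}=\int_0^1\omega'\big(\tau\xi_1-(1-\tau)\xi_2\big)\,d\tau .
\end{equation}
Since $\omega'=(a+1)|\xi|^a$, it belongs to $\W_{loc}$. It is smooth where $\xi_1\xi_2\ne0$. The linear mass flux is $\cV(v)=T^1_V(v,\bar v)=N^aT^N_V(v,\bar v)$. It satisfies $\p_x\cV(v)=2\operatorname{Re}(\bar v\,\p_x|D|^av)$.

\section{Preliminary Estimates}

Throughout this section we fix $\theta$ and $\delta$ with
\[
0<\theta<\frac{5a-4}6,\qquad \delta=\frac{5a-4}6-\theta .
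\]
In Subsections 3.1--3.4 the frequencies $N,L,H$ are dyadic, $\kappa\ge0$ is fixed, $0<\eps\le1$, and $e_N=\eps N^\theta$. We consider a real solution $u\in C(J:H^\infty(\R))$ on a compact interval with $|J|\le1$, and a sequence $(c_N)$ such that
\begin{equation}\label{env}
\|u_N\|_{\infty,2}\le c_N,\qquad 0<c_N\le e_N,\qquad 2^{-\kappa}c_N\le c_{2N}\le2^\theta c_N .
\end{equation}
For $\psi\in C_0^\infty(\R)$ it follows that $\|\psi(D/N)u\|_{\infty,2}\lesssim e_N$. The bound improves to $c_N$ if $\psi$ vanishes near $0$. We set
\[
\eta_N=\eps N^{-\delta},\qquad S_N=N^{(2-a)/6}e_N,\qquad \mu_N=N^{-3a/2}e_Nc_N^2 .
\]
We shall often use the elementary relations
\begin{equation}\label{rel}
N^{1/2}e_N\le N^a\eta_N,\quad S_N^2=N^{a/2}e_N\eta_N,\quad N\mu_NS_N=\eta_N^2c_N^2,\quad N\mu_N\le\eta_NS_N^2,\quad \mu_N\le\eta_Nc_N^2 .
\end{equation}
Since $2\theta<(5a-4)/3\le(4a-2)/3\le a$, the sequences
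\begin{equation}\label{geom}
N^{-a}c_N^2,\quad N^{-a}S_N^2\quad\text{and}\quad\mu_N\quad\text{decrease geometrically.}
\end{equation}

\subsection{Multilinear estimates}

Let
\[
\Gamma=\{\xi\in\R^2:|\xi_1+\xi_2|<2|\xi_1-\xi_2|\},\qquad \cO_k=\{\xi\in\R^k:|\Sigma|<\max_j|\xi_j|\}.
\]
The cone $\Gamma$ contains every $\xi\neq0$ with $\xi_1\xi_2\le0$. Every point of $\cO_k$ has a positive and a negative coordinate. Fix $\zeta\in C_0^\infty(\{|\xi|<1,\ \xi_1\ne\xi_2\})$ equal to $1$ on $\overline\Gamma\cap\{1/8\le|\xi|\le1/2\}$, and define
\[
Y=\sup_{N}\ \sup_{y\in\R}\ \frac{\|\p_xT^N_\zeta(u,u^y)\|_{2,2}}{N^{1-a/2}e_Nc_N}.
\]
In Subsections 3.1--3.3 we make the bootstrap assumption $Y\le K$. Implicit constants may depend on $a,\theta,\kappa,K$ and the symbols involved. They do not depend on $N$, $\eps$, $J$, $(c_N)$ or $u$.

\begin{lem}\label{multi}
\begin{itemize}
\item[(i)] If $m\in\W_c$ and $\supp m\subset\Gamma$, then $\sup_y\|\p_xT^N_m(u,u^y)\|_{2,2}\lesssim N^{1-a/2}e_Nc_N$.
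\item[(ii)] $\|u_{\le N}\|_{4,\infty}\lesssim S_N$ and $\|u_{\le N}\|_{\infty,\infty}\lesssim N^a\eta_N$.
\item[(iii)] Let $k\in\{3,4,5\}$, $q\in\W_c$ and $\supp q\subset\cO_k$. If $k=4$, assume that near each $\xi^0\in\supp q$ whose coordinates all have the same modulus, $q$ is a sum of terms $(\xi_i+\xi_j)q_{ij}$ with $q_{ij}\in\W$ and $\xi_i^0=-\xi_j^0$. Then
\[
\|T^N_q[u]\|_{4/(k-1),1}\lesssim N^a\mu_NS_N^{k-3}.
\]
For $k=3,5$ the bound is uniform when $q$ is bounded in $\W$ and supported in a fixed compact subset of $\cO_k$.
\end{itemize}
\end{lem}

\begin{proof}
(i) A dyadic partition of unity splits $m$ into finitely many pieces $m_j=m_j\,\zeta(2^{-j}\cdot)$. If $2^jN\ge1$ we use $Y\le K$. Otherwise $N$ is bounded, and Bernstein's inequality suffices.

(ii) The second bound follows from Bernstein's inequality and \eqref{rel}. For the first, let $N\ge2$ and let $v$ be the positive frequency part of $u_N$. Then $|v|^2=T^N_m[u]$ with $\supp m\subset\Gamma$. For $g\ge0$ one has $\|g\|_\infty^{3/2}\lesssim\int g^{1/2}|g'|\le\|g\|_1^{1/2}\|g'\|_2$. Thus, by (i),
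\[
\|v\|_{4,\infty}^2\le\big\||v|^2\big\|_{3,\infty}\lesssim e_N^{2/3}\big(N^{1-a/2}e_N^2\big)^{2/3}=S_N^2 .
\]
We sum over frequencies, using Bernstein's inequality for $u_1$.

(iii) Suppose that the coordinates of $\xi^0\in\cO_k$ do not all have the same modulus. Then there are distinct $i,j,l$ with $(\xi^0_i,\xi^0_j)\in\Gamma$, $\xi^0_i+\xi^0_j\ne0$ and $\xi^0_l\ne0$. Indeed, if some coordinate is zero, we pair it with a positive one. If none is zero, then some pair with opposite signs has non-zero sum. On the other hand, if all the moduli agree, then $\Sigma=0$, and so $k=4$.

By a partition of unity we may therefore assume that
\[
q=(\xi_i+\xi_j)\,m(\xi_i,\xi_j)\,\psi(\xi_l)\,q_0,\qquad m\in C_0^\infty(\Gamma),\quad\psi\in C_0^\infty(\R\setminus0),\quad q_0\in\W_c.
\]
Then $T^N_q[u]$ is an average of products of $N^{-1}\p_xT^N_m(u^{y_i},u^{y_j})$, of $\psi(D/N)u^{y_l}$, and of $k-3$ translates of $u_{\le CN}$. We estimate these in $L^2L^2$, $L^\infty L^2$ and $L^4L^\infty$ respectively.
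\end{proof}

\subsection{Division of symbols}

We call $m$ \emph{admissible} if $m=m_0+(\xi_1+\xi_2)m_1$, where $m_0$ and $m_1$ are symmetric and supported in $[-1,1]^2$, $m_0$ is smooth and constant near the origin, and $m_1\in\W_c$. Put
\[
\Lambda=64,\qquad w_N=u_{\le\Lambda N},\qquad N'=4\Lambda N.
\]
For admissible $m$, symmetrization gives
\begin{equation}\label{defn}
T^N_m(u,\p_xw_N^2)=iN\,T^N_n[u],\qquad n(\xi)=\frac13\prod_{l=1}^3\chi(\xi_l/\Lambda)\sum_{j=1}^3(\Sigma-\xi_j)\,m(\xi_j,\Sigma-\xi_j).
\end{equation}

\begin{lem}\label{division}
There are symmetric $b,f\in\W_c(\R^3)$ such that
\[
n=\Omega b-\Sigma f,\qquad\supp b\subset\cO_3\cap[-4\Lambda,4\Lambda]^3,\qquad\supp f\subset\supp b\cup\supp n,
\]
and
\begin{equation}\label{quartic}
\|T^N_b(u,u,\p_xw_{N'}^2)\|_{1,1}\lesssim N^{a+1}\mu_NS_N .
\end{equation}
If $m_1=0$, then $f=-\frac23m(0)$ near the origin.
\end{lem}

\begin{proof}
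On the plane $\Pi=\{\Sigma=0\}$ we have $n=-\frac13\prod\chi(\xi_l/\Lambda)\sum g(\xi_j)$, where $g(\xi)=\xi\,m_0(\xi,-\xi)$ is odd and is linear near $0$. Hence $n|_\Pi$ is smooth and odd. It vanishes near the origin and on the lines $\xi_j=0$.

Off these lines $\Omega|_\Pi$ is smooth and non-zero, because $(x+y)^{a+1}>x^{a+1}+y^{a+1}$ for $x,y>0$. Near a point $(0,\lambda,-\lambda)$ with $\lambda\neq0$, we have $\Omega|_\Pi=\xi_1(|\xi_1|^a-V(\xi_2,\xi_3))$, and the second factor does not vanish. By (W2), $b_0=n/\Omega$ belongs to $\W_c(\Pi)$. It is symmetric and even, it vanishes near $0$, and it is smooth off the three lines.

Let $\pi$ be the orthogonal projection onto $\Pi$, and set $b=(b_0\circ\pi)\,\chi(\Sigma/\nu)$. For small $\nu$ the support of $b$ is as stated. The functions $n-n\circ\pi$, $1-\chi(\Sigma/\nu)$ and
\[
\Omega-\Omega\circ\pi=\frac\Sigma3\sum_jV(\xi_j,\Sigma/3-\xi_j)
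\]
all belong to $\Sigma\,\W_{loc}$. Therefore $f=(\Omega b-n)/\Sigma$ belongs to $\W_c$. If $m_1=0$, then $n=\frac23m(0)\Sigma$ near the origin, which gives the last assertion.

It remains to prove \eqref{quartic}. The expression there equals $iNT^N_q[u]$, where $q$ is the mean of the six symbols
\[
q_{\{k,l\}}=(\xi_k+\xi_l)\,b(\xi_i,\xi_j,\xi_k+\xi_l)\,\chi\Big(\frac{\xi_k}{4\Lambda^2}\Big)\chi\Big(\frac{\xi_l}{4\Lambda^2}\Big),\qquad\{i,j,k,l\}=\{1,2,3,4\}.
\]
For small $\nu$ we have $\supp q\subset\cO_4$. By symmetry it suffices to check the hypothesis of Lemma~\ref{multi} (iii) near $(\lambda,\lambda,-\lambda,-\lambda)$, $\lambda\ne0$. Four of the six symbols already have the required form. The remaining sum $q_{\{1,2\}}+q_{\{3,4\}}$ is smooth near this point. Since $b$ and $\chi$ are even, it vanishes when $\xi_3=-\xi_1$ and $\xi_4=-\xi_2$. By Taylor's formula it equals $(\xi_1+\xi_3)h_1+(\xi_2+\xi_4)h_2$ with $h_1,h_2$ smooth.
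\end{proof}

\subsection{Corrected densities}

\begin{prop}\label{density}
Let $\eps$ be small in terms of $a,\theta,\kappa,K$. For every admissible $m$ and every $N$ there are functions $\tilde\rho,\tilde\jmath,\cR$, smooth in time with values in $L^1(\R)$ and with Fourier support in $|\xi|\lesssim N$, such that
\begin{equation}\label{df}
\p_t\big(T^N_m[u]+\tilde\rho\big)=\p_x\big(N^aT^N_{mV}[u]+T^N_f[u]+\tilde\jmath\,\big)+\cR
\end{equation}
and
\begin{equation}\label{dfb}
\|\tilde\rho\|_{\infty,1}+\|\cR\|_{1,1}\lesssim\eta_Nc_N^2,\qquad\|\tilde\rho\|_{2,1}+N^{-a}\|\tilde\jmath\,\|_{2,1}\lesssim\mu_N .
\end{equation}
Here $f$ is given by Lemma~\ref{division}.
\end{prop}

\begin{proof}
\emph{Step 1: the induction.} Define
\[
\psi_*=\big(\chi(2\xi_1)\chi(2\xi_2)-\chi(4\xi_1)\chi(4\xi_2)\big)\chi\big(\Lambda(\xi_1+\xi_2)\big),\qquad m_*=\frac{\psi_*}{2(V-|\xi_1+\xi_2|^a)} .
\]
By telescoping,
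\begin{equation}\label{tele}
P_{\le L}(u^2-w_L^2)=P_{\le L}\sum_{H\ge4\Lambda L}T^H_{\psi_*}[u].
\end{equation}
On $\supp\psi_*$ we have $|\xi_1+\xi_2|\le1/32$ and $|\xi_1|,|\xi_2|\ge1/8$. So $V$ is smooth there, and $V>|\xi_1+\xi_2|^a$. Moreover
\[
m_*=\frac{\psi_*}{2V}+|\xi_1+\xi_2|^a\,\frac{m_*}V .
\]
Since $a>1$, this shows that $m_*$ is admissible. The associated symbol $n$ is supported in $\cO_3$, and hence so is the associated symbol $f$, which we call $f_*$. Lemma~\ref{multi} gives $\|T^H_{f_*}[u]\|_{2,1}\lesssim H^a\mu_H$.

The solution $u$ is smooth, and $\mu_H$ decays at most like a power of $H$. So there is $N_*$ such that $\|T^H_{\psi_*}[u]\|_{2,1}\le\mu_H$ for $H>N_*$. No constant below depends on $N_*$.

We argue by downward induction on $N$. Assume that for $N<H\le N_*$ we have constructed $\tilde\rho_H,\tilde\jmath_H,\cR_H$ satisfying \eqref{df} at frequency $H$ with $m=m_*$, and that
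\begin{equation}\label{ind}
\|\tilde\rho_H\|_{\infty,1}+\|\cR_H\|_{1,1}\le c_H^2,\qquad\|\tilde\rho_H\|_{2,1}+H^{-a}\|\tilde\jmath_H\|_{2,1}\le\eps^{-1}\mu_H .
\end{equation}
This assumption is void if $N\ge N_*$. We shall deduce \eqref{df} and \eqref{dfb} at frequency $N$ for every admissible $m$. For $m=m_*$ and small $\eps$, this gives \eqref{ind} for $H=N$ and closes the induction.

\emph{Step 2: a change of unknown.} For $L\ge N$ let $U_L=u_{\le L}+Z_L$, where $Z_L=Z_L^0+Z_L^1$ and
\[
Z^0_L=P_{\le L}\sum_{4\Lambda L\le H\le N_*}H^{-a}T^H_{m_*}[u],\qquad Z^1_L=P_{\le L}\sum_{4\Lambda L\le H\le N_*}H^{-a}\tilde\rho_H .
\]
The definition of $m_*$ gives $H^aT^H_{m_*V}[u]-|D|^aT^H_{m_*}[u]=\frac12H^aT^H_{\psi_*}[u]$. From \eqref{df} and \eqref{tele} we obtain
\begin{equation}\label{eqU}
\cT U_L=-\tfrac12\p_xP_{\le L}(w_L^2)+G_L,\qquad G_L=G^1_L+G^2_L,
\end{equation}
where $G^1_L=P_{\le L}\sum_{4\Lambda L\le H\le N_*}H^{-a}\cR_H$ and
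\[
G^2_L=\p_xP_{\le L}\Big(\sum_{4\Lambda L\le H\le N_*}H^{-a}\big(T^H_{f_*}[u]+\tilde\jmath_H-|D|^a\tilde\rho_H\big)-\frac12\sum_{H\ge4\Lambda L,\ H>N_*}T^H_{\psi_*}[u]\Big).
\]
By \eqref{ind} and \eqref{geom},
\begin{equation}\label{G}
\|G^1_L\|_{1,1}\lesssim L^{-a}c_L^2,\qquad\|G^2_L\|_{2,1}\lesssim\eps^{-1}L\mu_L .
\end{equation}
We claim that
\begin{equation}\label{Z}
\|Z_L\|_{\infty,1}\lesssim L^{-a}c_L^2,\qquad\|Z_L\|_{2,\infty}\lesssim L^{-a}S_L^2,\qquad\sup_y\|Z_L\,u^y_{\le8L}\|_{2,1}\lesssim\mu_L .
\end{equation}
For $Z^0_L$ these follow from \eqref{geom} and the bounds
\[
\|T^H_{m_*}[u]\|_{\infty,1}\lesssim c_H^2,\qquad\|T^H_{m_*}[u]\|_{2,\infty}\lesssim S_H^2,\qquad\|T^H_{m_*}[u]\,u^y_{\le8L}\|_{2,1}\lesssim H^a\mu_H .
\]
The last of these is Lemma~\ref{multi} (iii). Indeed, at scale $H$ the symbol is bounded in $\W$ and supported in the compact set $\supp\psi_*\times[-\frac1{16},\frac1{16}]\subset\cO_3$. For $Z^1_L$, \eqref{ind} gives the first bound in \eqref{Z}, and also $\|Z^1_L\|_{2,1}\lesssim\eps^{-1}L^{-a}\mu_L$. The other two bounds then follow from Bernstein's inequality, Lemma~\ref{multi} (ii), \eqref{rel} and $\eta_L\le\eps$.

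By interpolation and Bernstein's inequality, \eqref{Z} implies
\begin{equation}\label{Z2}
\|Z_L\|_{4,2}\lesssim L^{-a}S_Lc_L,\qquad\|U_L\|_{4,\infty}\lesssim S_L,\qquad\|U_L\|_{\infty,\infty}\lesssim L^a\eta_L .
\end{equation}
In particular $\|Z_LZ_L^y\|_{2,1}\lesssim L^{-2a}S_L^2c_L^2\le\mu_L$.

Let $\cE_k$ denote any sum of boundedly many terms $\cL(Z_L,g_1,\dots,g_k)$, where $L\in\{N,N'\}$, $g_1\in\{u_{\le L},u_{\le8L},U_L\}$, and each other $g_i$ is $U_L$ or $u_{\le CN}$. The preceding bounds give
\begin{equation}\label{E}
\begin{gathered}
\|\cE_k\|_{\infty,1}\lesssim N^{(k-1)a}\eta_Nc_N^2,\qquad\|\cE_k\|_{2,1}\lesssim N^{(k-1)a}\mu_N\qquad(k\ge1),\\
\|\cE_k\|_{1,1}\lesssim N^{(k-2)a}\mu_NS_N\qquad(k\ge2).
\end{gathered}
\end{equation}

\emph{Step 3: the density at frequency $N$.} Let $m$ be admissible, and let $b,f$ be given by Lemma~\ref{division}. We omit the superscript $N$ and define
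\begin{align*}
\tilde\rho&=T_m[U_N]-T_m[u]+N^{-a}T_b[U_{N'}]=\cE_1+N^{-a}T_b[u]+N^{-a}\cE_2,\\
\tilde\jmath&=N^a\big(T_{mV}[U_N]-T_{mV}[u]\big)=N^a\cE_1 .
\end{align*}
Every point of $\cO_3$ has two non-zero coordinates, so $\|T_b[u]\|_{\infty,1}\lesssim N^a\eta_Nc_N^2$. Also $\|T_b[u]\|_{2,1}\lesssim N^a\mu_N$ by Lemma~\ref{multi}. With \eqref{E}, this proves the bounds for $\tilde\rho$ and $\tilde\jmath$.

For a symmetric symbol $q$ in $k$ variables,
\[
\p_tT_q[U]=iN^{a+1}T_{\Omega q}[U]+k\,T_q(U,\dots,U,\cT U),\qquad\p_xT_q[U]=iN\,T_{\Sigma q}[U].
\]
Using \eqref{eqU}, \eqref{defn} and $\Omega b-n=\Sigma f$, we obtain \eqref{df} with
\begin{align*}
\cR={}&-T_m(Z_N,\p_xw_N^2)+iN\big(T_{\Omega b}[U_{N'}]-T_{\Omega b}[u]\big)-\tfrac32N^{-a}T_b(U_{N'},U_{N'},\p_xw_{N'}^2)\\
&+2T_m(U_N,G_N)+3N^{-a}T_b(U_{N'},U_{N'},G_{N'}).
\end{align*}
The first line equals
\[
-T_m\big(Z_N,\p_xP_{\le N}(w_N^2-u_{\le8N}^2)\big)+N\cE_2-\tfrac32N^{-a}T_b(u,u,\p_xw_{N'}^2)+N^{1-a}\cE_3 .
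\]
Each of these terms is $O(N\mu_NS_N)=O(\eta_N^2c_N^2)$ in $L^1L^1$. For the last three this follows from \eqref{E} and \eqref{quartic}. For the first, the symbol of $P_{\le N}(w_N^2-u_{\le8N}^2)$ is supported in $\Gamma$, so Lemma~\ref{multi} (i) and \eqref{Z2} give the bound $N^{-a}S_Nc_N\cdot N^{1-a/2}e_Nc_N$.

By \eqref{G} and \eqref{Z2}, the $L^1L^1$ norm of the second line is
\[
\lesssim N^a\eta_N\cdot N^{-a}c_N^2+\eps^{-1}N\mu_NS_N\lesssim\eta_Nc_N^2 .\qedhere
\]
\end{proof}

\subsection{The bilinear estimate}

We now remove the bootstrap assumption.

\begin{prop}\label{bilinear}
There are $K$ and $\eps_0>0$, depending only on $a,\theta,\kappa$, such that \eqref{env} with $\eps\le\eps_0$ implies $Y\le K$ and the conclusion of Proposition~\ref{density}.
\end{prop}

\begin{proof}
Since $u$ is smooth, $Y$ is finite, depends continuously on the right endpoint of $J$, and tends to $0$ with $|J|$. Let $C_0$ denote constants that depend only on $a,\theta,\kappa$. By continuity it suffices to show that $Y\le K$ implies $Y\le C_0$ when $\eps$ is small in terms of $K$.

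\emph{Step 1: the interaction identity.} Let $p_1,p_2\in C_0^\infty((-1,1))$ be real, with $p_1=0$ and $p_2$ constant near the origin. Only finitely many such pairs, determined by $a$, will be used. Put $v_i=p_i(D/N)u$, and apply Proposition~\ref{density} to the symmetrization of $p_i(\xi_1)p_i(-\xi_2)$. This gives
\[
\p_t\rho_i=\p_xj_i+\cR_i,\qquad\rho_i=|v_i|^2+\tilde\rho_i,\qquad j_i=\cV(v_i)+T^N_{f_i}[u]+\tilde\jmath_i .
\]
We differentiate $\iint_{x<x'}\rho_1(x)\rho_2^y(x')\,dx\,dx'$ in time and integrate over $J$. For small $\eps$ we get
\[
\Big|\int_J\!\int(j_1\rho_2^y-\rho_1j_2^y)\,dx\,dt\Big|\le2\prod_{i=1}^2\big(\|\rho_i\|_{\infty,1}+\|\cR_i\|_{1,1}\big)\le C_0c_N^2e_N^2 .
\]

Expand the left-hand side. By Lemma~\ref{multi} (ii), \eqref{dfb} and Bernstein's inequality, every summand of $\rho_i$ and of $N^{-a}j_i$ is $O(S_N^2)$ in $L^2L^\infty$. Hence the terms containing $\tilde\rho_i$ or $\tilde\jmath_i$ contribute $O(N^a\mu_NS_N^2)$.

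The two terms $T^N_{f_1}[u]|v_2^y|^2$ and $|v_1|^2T^N_{f_2}[u^y]$ are quintic in $u$, and their symbols vanish near the origin. Multiplying these symbols by $\chi(\Sigma/\nu)$ does not change the integrals in $x$, and for small $\nu$ it puts their supports in $\cO_5$. By Lemma~\ref{multi} (iii) they also contribute $O(N^a\mu_NS_N^2)$.

Since $N^a\mu_NS_N^2=\eta_Nc_N^2e_N^2$, we conclude that for small $\eps$ and all $y$,
\begin{equation}\label{Q}
Q_y(v_1,v_2):=\int_J\!\int\big(\cV(v_1)|v_2^y|^2-|v_1|^2\cV(v_2^y)\big)\,dx\,dt\quad\text{satisfies}\quad|Q_y(v_1,v_2)|\le C_0c_N^2e_N^2 .
\end{equation}
As a form in $(v_1,\bar v_1,v_2^y,\bar v_2^y)$ at scale $N$, $N^{-a}Q_y$ has the symbol $h=V(\xi_1,\xi_2)-V(\xi_3,\xi_4)$.

\emph{Step 2: positivity.} We claim that for each $(\lambda_1,\lambda_2)\in\supp\zeta$ there are cut-offs $p_i$, equal to $1$ near $\lambda_i$, such that
\begin{equation}\label{claim}
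\sup_y\|\p_x(v_1v_2^y)\|_{2,2}^2\le C_0N^{2-a}c_N^2e_N^2 .
\end{equation}
A finite partition of unity on $\supp\zeta$ then gives $Y\le C_0$. Since $\lambda_1\ne\lambda_2$, by symmetry there are two cases.

\underline{Case $|\lambda_1|>|\lambda_2|$.} At the point $(\lambda_1,-\lambda_1,\lambda_2,-\lambda_2)$ the symbol $h$ takes the value $h_0=\omega'(\lambda_1)-\omega'(\lambda_2)>0$. By (W1), we can choose the supports of the $p_i$ so small that, at the relevant frequencies, $h-h_0$ agrees with an element of $\W$ of norm at most $h_0/2$. Let $B=\sup_y\|v_1v_2^y\|_{2,2}^2<\infty$. The Cauchy-Schwarz inequality gives
\[
h_0\|v_1v_2^y\|_{2,2}^2\le N^{-a}|Q_y(v_1,v_2)|+\tfrac12h_0B .
\]
Thus $B\le C_0N^{-a}c_N^2e_N^2$, which implies \eqref{claim}.

\underline{Case $\lambda_1=-\lambda_2=\lambda\ne0$.} Take $p_2=p_1(-\cdot)$, so that $v_1=v$ and $v_2=\bar v$, and let $z=(D/N)v$. As a form in $(v,\bar v,v^y,\bar v^y)$, the quantity $N^{-a}(Q_y(z,v)-Q_y(v,z))$ has the symbol $(\xi_3\xi_4-\xi_1\xi_2)h$. Only its values on $\Sigma=0$ matter. There we put $d=\xi_1+\xi_4=-(\xi_2+\xi_3)$. We have $\xi_3\xi_4-\xi_1\xi_2=d\,(\xi_1+\xi_3)$ and, by \eqref{V},
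\[
h=V(\xi_1,\xi_2)-V(\xi_1-d,\xi_2+d)=d\int_0^1\!\!\int_0^1\omega''\big(\tau\xi_1-(1-\tau)\xi_2-\tau'd\big)\,d\tau\,d\tau' .
\]
So the symbol is $d^2\tilde h$, where $\tilde h$ is smooth near $(\lambda,-\lambda,\lambda,-\lambda)$ and takes the value $2\lambda\omega''(\lambda)>0$ at that point. The symbol $d^2$ corresponds to $N^{-2}\|\p_x(v\bar v^y)\|_{2,2}^2$. We argue as in the first case, with $B=\sup_y\|\p_x(v\bar v^y)\|_{2,2}^2$, and obtain \eqref{claim} from \eqref{Q}.
\end{proof}

\subsection{The local conservation law}

We now pass to large and rough solutions. In this subsection $N\ge1$ is any real number, and $u\in C(I:H^{-\theta}(\R))$ is a solution with $\sup_I\|u\|_{H^{-\theta}}\le M$. We assume that, for some $r\ge-\theta$ and $A>0$,
\begin{equation}\label{besov}
\sup_{t\in I}\|u_L(t)\|_2\le AL^{-r}\qquad\text{for all dyadic }L .
\end{equation}

\begin{prop}\label{balance}
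Let $p\in C_0^\infty(\R)$ be real, even, and identically $0$ or identically $1$ near the origin. Let $v=p(D/N)u$. Let $\phi(x,t)$ be smooth, with $|\p_t\phi|\le C_0$ and $|\p_x^k\phi|\le C_kN^{-ak}$ for all $k\ge0$. Then, for $t_1,t_2\in I$,
\[
\Big[\int\phi v^2dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\Big(\p_t\phi\,v^2-\p_x\phi\,\cV(v)+\tfrac23p(0)\,\p_x\phi\,v^3\Big)dx\,dt+O\big(A^2N^{-2r-\delta}\big).
\]
The implicit constant depends only on $a,\theta,r,M,|I|,p$ and the $C_k$.
\end{prop}

\begin{proof}
After multiplying $N$ by a constant, we may assume that $\supp p\subset[-1,1]$. Let $\kappa=\max\{r,0\}$ and $\eps=\eps_0$. For $\lambda\le1$, the scaling \eqref{scaling} multiplies the $H^{-\theta}$ norm by at most $\lambda^{a-1/2-\theta}$, and this exponent is positive. Choose $\lambda_0$ small in terms of $M$ and $\eps_0$, and then $\lambda\in(\lambda_0/2,\lambda_0]$ with $\lambda N\in2^{\mathbb Z}$. If $\lambda N<1$, all the terms are $O(A^2)$ and there is nothing to prove. Otherwise we rescale and split the time interval into boundedly many pieces. This changes $A$ by a bounded factor. So we may assume that $N$ is dyadic, that $|I|\le1$, and that $\|u_L\|_{\infty,2}\le e_L/2$ for all $L$.

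Let $u^{(k)}$ be smooth solutions converging to $u$ in $C(I:H^{-\theta})$. For large $k$ they satisfy \eqref{env} with
\[
c_L=\min\{e_L/2,\,AL^{-r}\}+\eps_kL^\theta,\qquad0<\eps_k\to0 .
\]
For fixed $N$, every integral in the statement passes to the limit. It therefore suffices to prove the identity for a smooth solution satisfying \eqref{env}, with error $O(\eta_Nc_N^2)$.

We test \eqref{df}, with $m=p(\xi_1)p(\xi_2)$, against $\phi$. By \eqref{dfb}, the terms $\tilde\rho,\tilde\jmath,\cR$ contribute $O(\eta_Nc_N^2)$. By Lemma~\ref{division}, $T^N_f[u]=-\frac23p(0)v^3+T^N_{q}[u]$, where $q\in\W_c$ vanishes near the origin. For small $\nu$ the symbol $q\chi(\Sigma/\nu)$ is supported in $\cO_3$, so it contributes $O(\mu_N)$ by Lemma~\ref{multi}. The rest of $q$ is supported in $|\Sigma|\ge\nu$. After $l$ integrations by parts, its contribution is $O(N^{-l}\eta_N\|u_{\le CN}\|_{\infty,2}^2)$. Since $\|u_{\le CN}\|_{\infty,2}\lesssim N^{\kappa+1}c_N$, this is $O(\eta_Nc_N^2)$ for large $l$.
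\end{proof}

\begin{cor}\label{mono}
Assume in addition that $p=0$ near the origin, and that $\beta_-<\omega'<\beta_+$ on $\supp p$. Let $y\in\R$ and $\tau=t_2-t_1>0$. Then
\begin{align}
\|v(t_2)\|^2_{L^2(x>(y-\beta_-\tau)N^a)}&\le\|v(t_1)\|^2_{L^2(x>yN^a)}+CA^2N^{-2r-\delta},\label{right}\\
\|v(t_2)\|^2_{L^2(x<(y-\beta_+\tau)N^a)}&\le\|v(t_1)\|^2_{L^2(x<yN^a)}+CA^2N^{-2r-\delta},\label{left}\\
\sup_I\|v(t)\|_2^2&\le\inf_I\|v(t)\|_2^2+CA^2N^{-2r-\delta},\label{cons}
\end{align}
where $C$ may also depend on $\beta_\pm$ and $\tau$.
\end{cor}

\begin{proof}
For \eqref{cons} take $\phi=1$. For \eqref{right}, choose $\beta>\beta_-$ with $\beta<\omega'$ on $\supp p$. Take $\phi=\Phi(N^{-a}x+\beta(t-t_1))$, where $\Phi$ is smooth and non-decreasing, $\Phi=0$ on $(-\infty,y]$, and $\Phi=1$ on $[y+(\beta-\beta_-)\tau,\infty)$. The integrand in Proposition~\ref{balance} is then $-\p_x\phi\,(\cV(v)-\beta N^av^2)$.

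Let $g=p\sqrt{\omega'-\beta}$. The smooth symbol $p(\xi_1)p(\xi_2)(V-\beta)-g(\xi_1)g(\xi_2)$ vanishes on $\xi_1+\xi_2=0$. Hence
\[
\cV(v)-\beta N^av^2=N^a\big(g(D/N)u\big)^2+N^{a-1}\p_xT^N_h[u],
\]
with $h$ smooth and supported in $(\supp p)^2$. The first term has the favorable sign. After an integration by parts, the second contributes $O(A^2N^{-2r-a-1})$. This proves \eqref{right}. The proof of \eqref{left} is the same, with $\Phi$ non-increasing, $\omega'<\beta<\beta_+$ on $\supp p$, and $g=p\sqrt{\beta-\omega'}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first express the hypothesis in terms of dyadic pieces.

\begin{lem}\label{weight}
Let $\ell,R>0$ and $\alpha\ge0$. If $f\in H^{-\theta}(\R)$, $g\in H^\sigma(\R)$ and $x^\alpha f=g$ on $(R,\infty)$, then
\[
\sum_NN^{2(\sigma+a\alpha)}\|P_Nf\|^2_{L^2(x>\ell N^a)}\lesssim\|f\|^2_{H^{-\theta}}+\|g\|^2_{H^\sigma}.
\]
\end{lem}

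\begin{proof}
Normalize the right-hand side to be $1$. It suffices to consider large $N$. Fix an integer $k\ge\max\{\theta,|\sigma|\}$. Let $h$ be smooth, with $h(z)=0$ for $z\le\ell/4$ and $h(z)=z^{-\alpha}$ for $z\ge\ell/2$, and put $h^{(N)}=h(N^{-a}\cdot)$.

The distribution $f-N^{-a\alpha}h^{(N)}g$ is bounded in $H^{-k}$ and vanishes for $x>\ell N^a/2$. The kernel of $P_N$ and its derivatives decay rapidly. So $P_N$ of this distribution is $O(N^{-l})$ in $L^2(x>\ell N^a)$, for every $l$. Also $h^{(N)}-P_{\le N/16}h^{(N)}$ is $O(N^{-l})$ in $W^{k,\infty}$. Therefore
\[
\|P_N(h^{(N)}g)\|_2\lesssim\sum_{N/8\le L\le8N}\|P_Lg\|_2+N^{-l},
\]
and the lemma follows by summation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\theta\in(0,(5a-4)/6)$ with $-\theta\le s$. Let $r_*=\sigma+a\alpha$. We may assume that $r_*>-\theta$. Denote by $B$ the expression in parentheses in \eqref{quant}. Put $\ell=(t_2-t_1)/4$ and, for dyadic $N$,
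\[
M_N=\sup_I\|u_N(t)\|_2,\qquad d_N^2=\|u_N(t_1)\|^2_{L^2(x>\ell N^a)}+\|u_N(t_2)\|^2_{L^2(x<-\ell N^a)} .
\]
Lemma~\ref{weight} and its mirror image give $\sum N^{2r_*}d_N^2\lesssim B^2$.

Suppose that \eqref{besov} holds for some $r\ge-\theta$. We apply Corollary~\ref{mono} with $p=\chi-\chi(2\,\cdot)$. On $\supp p$ we have $\omega'\ge(a+1)2^{-a}\ge3/4$, so we may take $\beta_-=1/2$ and $y=\ell$. Then \eqref{right} reads
\[
\|u_N(t_2)\|^2_{L^2(x>-\ell N^a)}\le\|u_N(t_1)\|^2_{L^2(x>\ell N^a)}+CA^2N^{-2r-\delta},\qquad N\ge2 .
\]
We add $\|u_N(t_2)\|^2_{L^2(x<-\ell N^a)}$ to both sides and use \eqref{cons}. The result is
\begin{equation}\label{key}
M_N^2\le d_N^2+CA^2N^{-2r-\delta},
\end{equation}
which also holds trivially for $N=1$.

Now \eqref{besov} holds with $r=-\theta$ and $A\lesssim B$. By \eqref{key}, if it holds for some $r\le r_*$ with $A\lesssim B$, then it holds for $\min\{r+\delta/2,r_*\}$, again with $A\lesssim B$. After finitely many steps we reach $r=r_*$. One more use of \eqref{key} gives
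\[
\sum_NN^{2r_*}M_N^2\lesssim\sum_NN^{2r_*}d_N^2+B^2\sum_NN^{-\delta}\lesssim B^2 .
\]
Each $u_N$ is continuous with values in $H^{r_*}$, and by this bound $\sum u_N$ converges in $H^{r_*}$ uniformly on $I$. Thus $u\in C(I:H^{r_*}(\R))$, and \eqref{quant} holds.
\end{proof}

\section{Proof of Theorem \ref{tail}}

Fix $\theta$ and $\delta$ as in Section 3. Let $T>0$, $I=[0,T]$ and $r=a\alpha$, and let $M_N$ be as in Section 4. We prove (i) for $t=T$.

If both sides of \eqref{law} are infinite, there is nothing to prove. Suppose that the left-hand side is finite. Then $d_N\lesssim N^{-r}$ by \eqref{kernel}, where $t_1=0$ and $t_2=T$. The iteration of \eqref{key} gives
\begin{equation}\label{MN}
M_N\lesssim N^{-r}.
\end{equation}
By \eqref{cons}, the inequality \eqref{key} also holds with $\|P_Nu_0\|_2$ in place of $d_N$. So \eqref{MN} holds as well if the right-hand side of \eqref{law} is finite. For the same reason,
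\begin{equation}\label{MN2}
\sum_NN^{2r}M_N^2<\infty\qquad\text{if }u_0\in H^r(\R).
\end{equation}
We assume \eqref{MN} from now on, and we allow constants to depend on $u$ and $T$.

\subsection{Low frequencies and the proof of part (ii)}

Let $\mathfrak m(R)=\sup_I\|u(t)\|_{L^2(|x|>R)}$ and
\[
\Theta(R)=\sup_{t\in I,\ N\ge1}\Big(R^{-a-3/2}\Big|\int_{|x|<R/4}u_{\le N}\,dx\Big|+R^{-a-5/2}\int_{|x|<R/4}|x\,u_{\le N}|\,dx\Big).
\]
We claim that, uniformly for real $N$ and $R$ with $1\le N^a\le R$,
\begin{equation}\label{low}
\sup_I\|u_{\le N}\|_{L^2(|x|>R)}\lesssim\frac{N^a}R\,\mathfrak m(R/8)+\Theta(R)+\|u_0\|_{L^2(|x|>R/4)}+N^{-r-\delta/2}.
\end{equation}

To prove this, we apply Proposition~\ref{balance} with $v=u_{\le N}$ and $\phi=\Phi^2$, where $\Phi=1-\chi(2x/R)$. The operator $\mathcal K=\p_x|D|^aP_{\le2N}$ is skew-adjoint, so
\[
-\int\p_x\phi\,\cV(v)\,dx=2\int\Phi^2v\,\mathcal Kv\,dx=2\int\Phi v\,[\Phi,\mathcal K]v\,dx .
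\]
Its kernel satisfies $|k(x)|\lesssim N^{a+2}(1+N|x|)^{-a-2}$ and $|k'(x)|\lesssim|x|^{-a-3}$. Hence the norm of $[\Phi,\mathcal K]$ on $L^2$ is $O(R^{-1}\|xk\|_1)=O(N^a/R)$.

Split $v=v_{\rm in}+v_{\rm out}$, where $v_{\rm in}=v\mathbf 1_{|x|<R/4}$. By the mean value theorem, $[\Phi,\mathcal K]v_{\rm in}=\Phi\,(k*v_{\rm in})$ is $O(\Theta(R))$ in $L^2$. The cubic term is bounded by $CR^{-1}N^{1/2}\|\Phi v\|_2\|v_{\rm out}\|_2$. Therefore $X=\sup_I\|\Phi v\|_2$ satisfies
\[
X^2\le\|\Phi v(0)\|_2^2+CX\Big(\frac{N^a}R\sup_I\|v_{\rm out}\|_2+\Theta(R)\Big)+CN^{-2r-\delta}.
\]
Together with \eqref{kernel}, this proves \eqref{low}.

Now take $N^a=\nu R$ in \eqref{low}, with $\nu$ small and fixed. For $R\ge1/\nu$ we get
\begin{equation}\label{rec}
\mathfrak m(R)\le\tfrac128^{-\alpha}\,\mathfrak m(R/8)+C\Big(\Theta(R)+\|u_0\|_{L^2(|x|>R/4)}+N^{-r-\delta/2}\Big)+\sup_I\|u-u_{\le N}\|_2 .
\end{equation}
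The last term is $O(R^{-\alpha})$ by \eqref{MN}.

By the Cauchy-Schwarz inequality, $\Theta(R)\lesssim R^{-a-1}$. Iterating \eqref{rec}, we obtain $\mathfrak m(R)\lesssim R^{-\min\{\alpha,2\}}$. If $\alpha>2$, this bound and \eqref{kernel} show that $(1+|x|)u$ and $(1+|x|)u_{\le N}$ are bounded in $L^1$, uniformly in $t\in I$ and $N\ge1$. The Fourier transform of Duhamel's formula at $\xi=0$ then gives $\int u_{\le N}\,dx=\int u\,dx=\int u_0\,dx$. Hence, for $\alpha>2$,
\[
\Theta(R)\lesssim R^{-a-3/2}\Big|\int u_0\,dx\Big|+R^{-a-5/2}.
\]
Under the hypotheses of the theorem we thus have, in all cases and for some $\delta'>0$,
\begin{equation}\label{Theta}
\Theta(R)\lesssim R^{-\alpha-\delta'}\qquad\text{and, by \eqref{rec},}\qquad\mathfrak m(R)\lesssim R^{-\alpha}.
\end{equation}

Suppose that $u_0\in H^r$. We multiply \eqref{rec} by $R^\alpha$ and take the $\ell^2$ norm over dyadic $R$ in a bounded range. The first term on the right is absorbed, up to a constant. The others are bounded independently of the range, by \eqref{MN2}, \eqref{Theta} and $|x|^\alpha u_0\in L^2$. Thus $\sum_RR^{2\alpha}\mathfrak m(R)^2<\infty$, which gives $|x|^\alpha u\in C([0,T]:L^2)$. Negative times follow by reflection. The second assertion of (ii) follows from Theorem~\ref{main}. \qed

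\subsection{Proof of part (i)}

By \eqref{low} and \eqref{Theta}, for every $\nu\in(0,1)$,
\begin{equation}\label{low2}
\limsup_{R\to\infty}R^\alpha\big\|u_{\le(\nu R)^{1/a}}(T)\big\|_{L^2(|x|>R)}\le C\nu ,
\end{equation}
with $C$ independent of $\nu$. Let $\gamma=(a+1)T$ and $\lambda>1$. Let $p\in C_0^\infty([-\lambda,\lambda])$ be even, with $0\le p\le1$ and $p=1$ on $[-1,1]$. We claim that, as $N\to\infty$,
\begin{align}
\|(1-p(D/N))u(T)\|_{L^2(x>-\lambda^{-2}\gamma N^a)}&=o(N^{-r}),\label{fast}\\
\|p(D/N)u(T)\|_{L^2(x<-\lambda^{a+2}\gamma N^a)}&=o(N^{-r}).\label{slow}
\end{align}

For \eqref{fast}, write $1-p=\sum_{j\ge0}p_0(2^{-j}\cdot)$, where $p_0=p(\cdot/2)-p$ is supported in $|\xi|\ge1$. We apply \eqref{right} at frequency $L=2^jN$, with $\beta_-=(a+1)/\lambda$ and $y=\gamma(\lambda^{-1}-\lambda^{-2})>0$. This gives
\[
\|p_0(D/L)u(T)\|_{L^2(x>-\lambda^{-2}\gamma L^a)}\le\|p_0(D/L)u_0\|_{L^2(x>yL^a)}+CL^{-r-\delta/2}.
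\]
The right-hand side is $o(L^{-r})$, by \eqref{kernel} and $|x|^\alpha u_0\in L^2$. Summing in $j$ proves \eqref{fast}.

For \eqref{slow}, let $R=\lambda^{a+2}\gamma N^a$ and write $p(D/N)u=u_{\le(\nu R)^{1/a}}+p_\nu(D/N)u$. The function $p_\nu$ is independent of $N$. It vanishes near $0$, and for small $\nu$ it is supported in $[-\lambda,\lambda]$. We apply \eqref{left} with $\beta_+=(a+1)\lambda^{a+1}$ and $y=\gamma(\lambda^{a+1}-\lambda^{a+2})<0$. It shows that $p_\nu(D/N)u(T)$ is $o(N^{-r})$ in $L^2(x<-R)$. We then use \eqref{low2} and let $\nu\to0$.

We now choose $p=1-\cos(\frac\pi2\chi_\lambda)$, where $\chi_\lambda$ has the properties required of $p$. Then $(1-p)^2=1-\tilde p^{\,2}$ with $\tilde p=\sin(\frac\pi2\chi_\lambda)$. Conservation of mass and Proposition~\ref{balance}, applied to $\tilde p$ with $\phi=1$, give
\begin{equation}\label{high}
\|(1-p(D/N))u(T)\|_2=\|(1-p(D/N))u_0\|_2+o(N^{-r}).
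\end{equation}
Let $F(R)=\|u(T)\|_{L^2(x<-R)}$ and $E(N)=(2\pi)^{-1/2}\|\widehat{u_0}\|_{L^2(|\xi|>N)}$. From \eqref{slow} and \eqref{high} we obtain
\[
F(\lambda^{a+2}\gamma N^a)\le E(N)+o(N^{-r}).
\]
From \eqref{high}, \eqref{fast} and \eqref{kernel} we obtain
\[
E(\lambda N)\le F(\lambda^{-3}\gamma N^a)+o(N^{-r}).
\]
We multiply by $N^r$, take upper or lower limits, and let $\lambda\downarrow1$. This proves \eqref{law} and its version with $\liminf$.

Finally, \eqref{fast} with $p=\chi$ gives $\|u(T)-u_{\le N}(T)\|_{L^2(x>0)}=o(N^{-r})$. Combining this with \eqref{low2} and letting $\nu\to0$, we obtain $\|u(T)\|_{L^2(x>R)}=o(R^{-\alpha})$. \qed

\begin{rem}\label{sides}
Let $u_0=\mathbf 1_{[-1,1]}$ and $\alpha=1/(2a)$, so that \eqref{MN} holds with $r=1/2$. Since $u_0$ has compact support, the proof of \eqref{fast} gives $\|u(T)-u_{\le N}(T)\|_{L^2(x>0)}\lesssim N^{-r-\delta/2}$. We combine this with \eqref{low} and \eqref{Theta}, taking $N^a=R^{1-\nu}$ with $\nu$ small. It follows that $\|u(T)\|_{L^2(x>R)}\lesssim R^{-\alpha-\delta''}$ for some $\delta''>0$. Thus $|x|^\alpha u(t)\in L^2((0,\infty))$ for all $t\ge0$. By reflection, $|x|^\alpha u(t)\in L^2((-\infty,0))$ for all $t\le0$. However, $u_0\notin H^{a\alpha}(\R)$. So Theorem~\ref{main} fails for each of the other three choices of half-lines in \eqref{hyp}.
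\end{rem}

\end{document}
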